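\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bw}{\mathbf w}
\newcommand{\cF}{\mathcal F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\oL}{\bar L}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\twt}{{}^\tau\!}
\let\ga=\gamma
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

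\begin{document}

\title[Weights for $\ell$-compact groups]
  {Weights for $\ell$-compact groups via centralisers in the Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessar, Malle and Semeraro showed that, at odd very good primes, the fusion
system of a homotopy fixed point space of a simply connected $\ell$-compact
group has as many weights as its relative Weyl group has irreducible
characters. We give a short proof which treats the classical, exceptional and
exotic fusion systems together. It shows that the weights are counted by the
weights of the centralisers of $\ell$-elements in the relative Weyl group.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of results}
In this paper we reprove the analogue of Alperin's weight conjecture for
$\ell$-compact groups, by moving the count from the fusion system into the Weyl
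group.

Throughout, $\ell$ is an odd prime. For a finite group $G$ let $z(G)$ be the
number of irreducible characters of $\ell$-defect zero and $l(G)$ the number of
$\ell$-regular classes. The numbers of \emph{weights} of $G$ and of a saturated
fusion system $\cF$ on a finite $\ell$-group are
$$\ba(G):=\sum_P z(N_G(P)/P)\qquad\text{and}\qquad
  \bw(\cF):=\sum_Q z(\Out_\cF(Q)).$$
Here $P$ runs over the $\ell$-subgroups of $G$ and $Q$ over the centric radical
subgroups of $\cF$, both up to conjugacy. Alperin's conjecture \cite{A87}, in its
block-free form, is the equation $\ba(G)=l(G)$.

Let $X$ be a simply connected $\ell$-compact group with Weyl group $(W,L)$, let
$q$ be a prime power prime to $\ell$, and let $\tau$ be an automorphism of $X$
whose class in $\Out(X)$ has finite order prime to $\ell$. By Broto--M\o ller
\cite[Thm.~A]{BM07}, the homotopy fixed point space $\twt X(q)$ of the twisted
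Adams operation $\tau\psi^q$ is the classifying space of a saturated fusion
system $\cF(\twt X(q))$. Let $W\phi\subseteq N_{\GL(L)}(W)$ be the coset
determined by $\tau$, let $\zeta\in\ZZ_\ell^\times$ be the root of unity
congruent to $q$ modulo $\ell$, and let $e$ be its order. Choose
$g\in W\phi\zeta$ whose fixed lattice $L^g$ has the largest possible rank. The
\emph{relative Weyl group} is
$$(W_e,L_e):=\big(N_W(L^g)/C_W(L^g),\,L^g\big).$$
By Lehrer--Springer \cite{LSp99} it is a reflection group, independent of $g$ up
to conjugacy. The following is the main theorem of \cite{KMS}. Very good primes
are defined in Section~\ref{subsec:good}.

\begin{thmA}[Kessar--Malle--Semeraro]   \label{thm:main}
 Let $X$, $\tau$ and $q$ be as above, and assume that $\ell$ is very good for
 $(W,L)$. Then
 $$\bw(\cF(\twt X(q)))=|\Irr(W_e)|.$$
\end{thmA}

The proof in \cite{KMS} goes through the fusion systems type by type. For type
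$A$ it uses Feng's theorem on special linear groups \cite{Fe19}, together with
basic sets and $e$-Harish-Chandra theory. For the imprimitive groups it realises
the fusion system inside that of a general linear group, following Ruiz
\cite{Ru07} and Oliver--Ruiz \cite{OR}, and makes the Alperin--Fong
classification of weights \cite{AF90} equivariant. For type $E$ it reads off the
automisers from \cite{COS17}. We need none of these descriptions. Instead we
prove the following formula, for all types at once.

\begin{thmA}   \label{thm:formula}
 Under the hypotheses of Theorem~\ref{thm:main},
 $$\bw(\cF(\twt X(q)))=\sum_x\ba(C_{W_e}(x)),$$
 where $x$ runs over the $\ell$-elements of $W_e$ up to conjugacy.
\end{thmA}

Sorting conjugacy classes by their $\ell$-parts gives
$|\Irr(W_e)|=\sum_x l(C_{W_e}(x))$. So Theorem~\ref{thm:main} reduces to
Alperin's equation for the groups $C_{W_e}(x)$, and this is an easy count. A
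proof of Alperin's conjecture for all finite groups has been announced in
\cite{OAI}. That result, which we do not use, would cover this last step. Its
statement does not cover Theorem~\ref{thm:main}, where the fusion system may be
exotic.

The idea behind Theorem~\ref{thm:formula} is as follows. In a centric radical
subgroup $Q$, the abelian normal subgroups generate a subgroup $R$ which is again
centric. The subgroups $R$ that matter are indexed by the $\ell$-elements $x$ of
$W_e$. The group $\Out_\cF(R)$ has a normal product of symplectic groups, and
the quotient by it is $C_{W_e}(x)$ modulo a normal $\ell$-subgroup. The
symplectic groups drop out of the count, as each has exactly one character of
defect zero. Thus the groups $Q$ never have to be listed. We quote the same
general theorems on $\ell$-compact groups as \cite{KMS}. Outside these, the
classification of reflection groups enters only through Lemma~\ref{lem:class}.

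Several ingredients have precedents. The use of subgroups of symplectic type and
of abelian normal subgroups goes back to Alperin--Fong \cite{AF90}. Quadratic
action was used in a similar way by Cabanes \cite{Ca94} for Sylow subgroups of
finite reductive groups. The Levi subgroups that we attach to $\ell$-elements
are familiar from modular Harish-Chandra theory \cite{GHM96}, from which we
borrow the word ``cuspidal''. Closest in spirit is the work of
Feng--Malle--Zhang \cite{FMZ}, who partition the weights of a finite reductive
group by the centres of the radical subgroups and relate them to characters of
relative Weyl groups. The analogue of Theorem~\ref{thm:main} for compact Lie
groups is proved in \cite{KMS2}, again type by type.

\medskip
\noindent\textbf{Structure of the paper:}
Section~\ref{sec:refl} turns the hypothesis on $\ell$ into a condition on
lattices and derives its consequences. Section~\ref{sec:top} collects the
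topological input and describes the elementary abelian subgroups of our fusion
systems. Theorem~\ref{thm:formula} is proved in Section~\ref{sec:weights}, where
we also deduce Theorem~\ref{thm:main}. The appendix verifies Alperin's equation
for the groups $C_{W_e}(x)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pure $\ZZ_\ell$-reflection groups}   \label{sec:refl}
In this section we replace ``very good'' by a condition that passes to reflection
subgroups and to relative Weyl groups.

Let $(W,L)$ be a $\ZZ_\ell$-reflection group. Put $V=\QQ_\ell\otimes L$ and
$\oL=L/\ell L$, and let $L^*$ be the dual lattice. For $H\le W$ we write $L^H$
for the fixed points and $L_H=L/[L,H]$ for the coinvariants. Setwise and
pointwise stabilisers are denoted by $N_W(-)$ and $C_W(-)$. A reflection
$s\in W$ has order dividing $\ell-1$, so
$$s(v)=v-\alpha_s(v)b_s\qquad\text{with }b_s\in L,\ \alpha_s\in L^*,\
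  \alpha_s(b_s)\in\ZZ_\ell^\times.$$
If $H$ is generated by a set of reflections, then the corresponding $b_s$ span
$[L,H]$ and the corresponding $\alpha_s$ span $[L^*,H]$. We use the following
consequence of \cite[Thms.~1.7 and~1.9]{AGMV}, see (T2) in
Section~\ref{sec:top}:
\begin{equation}   \label{eq:stab}
 \text{if $L_W$ is torsion-free and $v\in\oL$, then $C_W(v)$ is generated by
 reflections.}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Very good primes}   \label{subsec:good}
A reflection subgroup $H$ has \emph{maximal rank} if $V^H=V^W$. As in \cite{KMS},
the prime $\ell$ is \emph{good} if the number of trivial composition factors of
$\oL$ is the same for all such $H$. It is \emph{very good} if moreover $L_W$ and
$(L^*)_W$ are torsion-free. The next notion is a variant of Herpel's pretty good
primes for root data \cite{He13}.

\begin{defn}
 We call $(W,L)$ \emph{pure} if $L_H$ and $(L^*)_H$ are torsion-free for every
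 subgroup $H\le W$.
\end{defn}

The reduction of $(L^*)_H$ modulo $\ell$ is dual to $\oL^H$. So $(L^*)_H$ is
torsion-free if and only if $\dim\oL^H\le\rk L^H$, that is, if and only if $L^H$
maps onto $\oL^H$. If $(W,L)$ is pure and $A\le\oL$ is a subspace, then repeated
use of~\eqref{eq:stab} shows that $(C_W(A),L)$ is a reflection group, and it is
clearly pure.

\begin{prop}   \label{prop:pure}
 If $L_W=0$ and $\ell$ is very good, then $(W,L)$ is pure.
\end{prop}

\begin{proof}
The module $(L^*)_W$ is torsion-free of rank zero. So it vanishes, $\oL^W=0$, and
the hypotheses are symmetric in $L$ and $L^*$.

We first show that $W$ has no trivial composition factor on $\oL$. As $L=[L,W]$
splits according to the irreducible factors of $W$, we may assume for this that
$V$ is irreducible. Let $M\ne0$ be a submodule of $\oL$. Some reflection $s$ acts
non-trivially on $M$, and then $M$ contains the image of $b_s$. The reflections
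with this last property generate a normal subgroup $H\ne1$ which acts trivially
on $\oL/M$. It has maximal rank since $V$ is irreducible. As $\ell$ is good, all
composition factors of $W$ on $\oL/M$ must be trivial, and $L_W=0$ forces
$M=\oL$. So $\oL$ is simple and non-trivial.

Next let $H$ be a reflection subgroup. Choose a basis of $[V,H]$ among the $b_s$
with $s\in H$, and extend it to a basis $b_{s_1},\ldots,b_{s_n}$ of $V$. The
group $W'=\langle s_1,\ldots,s_n\rangle$ has maximal rank, so it has no trivial
composition factor on $\oL$. Hence $L_{W'}=0$, and the $b_{s_i}$ form a basis of
$L$. It follows that $[L,H]$ is spanned by part of this basis, so $L_H$ is
torsion-free. By symmetry, so is $(L^*)_H$.

Finally let $H$ be arbitrary, and put $H'=C_W(\oL^H)\ge H$. By~\eqref{eq:stab}
and the previous paragraph $H'$ is a reflection subgroup, so
$\dim\oL^H=\dim\oL^{H'}=\rk L^{H'}\le\rk L^H$. Thus $(L^*)_H$ is torsion-free,
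and by symmetry so is $L_H$.
\end{proof}

\begin{lem}   \label{lem:descent}
 If $(W,L)$ is pure, then so is the relative Weyl group $(W_e,L_e)$.
\end{lem}

\begin{proof}
The coset $W\phi\zeta$ has order prime to $\ell$, so it contains the $\ell'$-part
of $g$, which has the same fixed lattice by maximality. We may therefore assume
that $g$ is an $\ell'$-element, so that $L=L^g\oplus[L,g]$. Put $N=N_W(L^g)$.
The $N$-conjugates of $g$ generate a finite group $J$ with $V^J=V^g$. Comparing
dimensions gives $[V,g]=[V,J]$, so $[L,g]=L\cap[V,J]$ is $N$-stable. Thus $L^g$
is a direct summand of $L$ as an $N$-module, and the claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A direct decomposition}
For the rest of this section $(W,L)$ is pure. To each irreducible factor $W_i$ of
$W$ we attach the lattices
$$\Delta_i=[L,W_i]\ \subseteq\
  \Lambda_i=\{v\in[V,W_i]\mid\alpha_s(v)\in\ZZ_\ell
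  \text{ for all reflections }s\}.$$
Note that $[\Lambda_i,W_i]=\Delta_i$.

\begin{lem}   \label{lem:class}
 Let $W_i$ be an irreducible factor of $W$.
 \begin{enumerate}
  \item[\rm(a)] If $\Lambda_i\ne\Delta_i$, then $W_i$ is a Weyl group of
   type~$A$.
  \item[\rm(b)] If $\ell^2$ divides $|W_i|$, then $W_i\cong G(d,r,n)$ with
   $r\mid d\mid(\ell-1)$, where $G(1,1,n)=\fS_n$.
 \end{enumerate}
\end{lem}

\begin{proof}
By \cite[Thm.~11.1]{AGMV}, either $W_i$ is the Weyl group of a root system, or it
is exotic and all its lattices have zero coinvariants. In the second case
$\Lambda_i=\Delta_i$. In the first case $\Delta_i$ and $\Lambda_i$ are the
$\ell$-adic coroot and coweight lattices, and $\ell$ is good in the classical
sense. Indeed, suppose that $\ell$ divides the coefficient of a simple coroot in
the highest coroot. Replacing the former by the latter gives a reflection
subgroup $H$ with $1<|\Delta_i:[L,H]|<\infty$, contrary to purity. Outside
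type~$A$, no good prime divides the determinant of the Cartan matrix. This
proves~(a).

In the Clark--Ewing list of irreducible $\QQ_\ell$-reflection groups \cite{CE74},
the only groups of order divisible by $\ell^2$ other than those in~(b) are the
Weyl groups $F_4,E_6,E_7,E_8$ for $\ell=3$ and $E_8$ for $\ell=5$. These primes
are bad, so (b) follows.
\end{proof}

\begin{prop}   \label{prop:split}
 There is a direct decomposition
 $$(W,L)\cong(W_0,L_0)\times\prod_{i=1}^m(\fS_{n_i},\ZZ_\ell^{n_i}),
   \qquad n_i\ge1,$$
 where $\fS_{n_i}$ permutes a basis of $\ZZ_\ell^{n_i}$, and $(L_0)_{W_0}=0$ and
 $\oL_0^{W_0}=0$. In particular, $m=\dim\oL^W$.
\end{prop}

\begin{proof}
Put $\Delta=\bigoplus\Delta_i=[L,W]$ and $\Lambda=\bigoplus\Lambda_i$. The
projection $\pi:L\to\Lambda$ along $V^W$ is onto, since it is dual to the split
inclusion $[L^*,W]\to L^*$. Let $W_1,\ldots,W_t$ be the factors with
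$\Lambda_i\ne\Delta_i$. Let $W_0$ be the product of the others and put
$L_0=[L,W_0]$. Then $(L_0)_{W_0}=0$.

For $1\le i\le t$ we have $W_i\cong\fS_{n_i}$ by Lemma~\ref{lem:class}(a). Choose
$y_i\in L$ such that $\pi(y_i)$ is the first fundamental coweight of $W_i$, which
generates $\Lambda_i/\Delta_i\ne0$. Since $\pi$ is onto, the free module
$L/\Delta$ is spanned by $y_1,\ldots,y_t$ and $L^W$. The $y_i$ are independent in
$L/(\Delta+\ell L)$, since their images in $\Lambda/(\Delta+\ell\Lambda)$ are. So
they can be extended by vectors $y_{t+1},\ldots,y_m\in L^W$ to a basis of
$L/\Delta$. This gives
$$L=L_0\oplus\bigoplus_{i=1}^t(\Delta_i\oplus\ZZ_\ell y_i)\oplus
    \bigoplus_{i=t+1}^m\ZZ_\ell y_i.$$
For $1\le i\le t$ the $W$-orbit of $y_i$ has $n_i$ elements, whose differences
span $\Delta_i$. It is therefore a basis of $\Delta_i\oplus\ZZ_\ell y_i$, permuted
naturally by $W_i$ and fixed by the other factors. For $i>t$ put $n_i=1$.
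Finally $L_0^{W_0}=0$, so $\oL_0^{W_0}=0$ by purity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Fixed spaces of $\ell$-elements}
We call a subspace $A\le\oL$ \emph{cuspidal} if $A=\oL^x$ for some
$\ell$-element $x\in W$.

\begin{lem}   \label{lem:cusp}
 Let $A\le\oL$, and decompose $(C_W(A),L)$ as in Proposition~\ref{prop:split}.
 \begin{enumerate}
  \item[\rm(a)] We have $\dim A\le m$. The subspace $A$ is cuspidal if and only if
   $\dim A=m$, $L_0=0$ and all $n_i$ are powers of~$\ell$.
  \item[\rm(b)] If $A$ is cuspidal, then the $\ell$-elements $x$ with $\oL^x=A$
   form one $C_W(A)$-class, and $N_W(A)/C_W(A)$ is a quotient of $C_W(x)$ by a
   normal $\ell$-subgroup.
  \item[\rm(c)] If $A$ is cuspidal and $w\in N_W(A)$ satisfies $(w-1)^2A=0$, then
   $w\in C_W(A)$.
 \end{enumerate}
\end{lem}

\begin{proof}
Put $H=C_W(A)$. Then $A\le\oL^H$, which has dimension $m$. An $\ell$-element $x$
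has $\oL^x=A$ if and only if $x\in H$ and $\oL^x=\oL^H=A$. Now an $\ell$-element
has a non-zero fixed vector on every non-zero $\FF_\ell$-space. So for $x\in H$,
the equation $\oL^x=\oL^H$ says that $L_0=0$ and that $x$ is an $n_i$-cycle in
each factor $\fS_{n_i}$. This proves~(a). Such elements $x$ form one $H$-class,
and $C_H(x)$ is an $\ell$-group. The Frattini argument gives $N_W(A)=HC_W(x)$,
whence~(b).

For (c) put $M=L^H$, so that $M/\ell M=A$. On $A$ we have
$w^\ell-1=(w-1)^\ell=0$. Thus $w^\ell$ lies in $H$ and is trivial on $M$. Since
$\ell\ge3$, also $1+w+\cdots+w^{\ell-1}=(w-1)^{\ell-1}=0$ on $A$. Hence
$(1+w+\cdots+w^{\ell-1})/\ell$ is an idempotent endomorphism of $M$, and it gives
a $w$-stable splitting $M=M^w\oplus M'$. By purity, applied to
$\langle H,w\rangle$, the lattice $M^w$ maps onto $A^w$. So $w$ has no non-zero
fixed vector on $M'/\ell M'$, and therefore $M'=0$.
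\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elementary abelian subgroups via $\ell$-compact groups}   \label{sec:top}
We now recall the topology that we need, and read off the centralisers of
elementary abelian subgroups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Homotopy fixed points}
As in \cite{KMS}, an $\ell$-compact group is identified with its classifying
space, so a connected $\ell$-compact group is simply connected as a space. Let
$X$ be connected, with maximal torus $T\to X$ and Weyl group $(W,L)$. For an
elementary abelian $\ell$-group $A$ we have $[BA,T]=\Hom(A,\oL)$. We write $X(q)$
for the homotopy fixed points of $\psi^q$, and we use the following results.

\begin{enumerate}
 \item[(T1)] Connected $\ell$-compact groups correspond bijectively to
  $\ZZ_\ell$-reflection groups, up to isomorphism. Moreover
  $\Out(X)\cong N_{\GL(L)}(W)/W$, with $\psi^q$ corresponding to the scalar $q$.
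  The fundamental group $\pi_1(\Omega X)$ is $L_W$
  \cite[Thms.~1.1 and~1.7]{AGMV}.
 \item[(T2)] Let $|A|=\ell$. Then $[BA,X]=\Hom(A,\oL)/W$
  \cite[Thm.~2.6, Prop.~4.1]{MN}. The component $\map(BA,X)_f$ of $f:A\to\oL$ is
  an $\ell$-compact group with maximal torus $\map(BA,T)_f\simeq T$ and Weyl
  group $(C_W(f(A)),L)$ \cite[Prop.~4.4, Thm.~7.6]{DW95}. It is connected if $L_W$
  is torsion-free \cite[Thm.~1.9]{AGMV}.
 \item[(T3)] Let $Y$ be the classifying space of a saturated fusion system $\cF$
  on $S$. Then $[BP,Y]=\Hom(P,S)/\cF$, naturally in the finite $\ell$-group $P$
  \cite[Cor.~4.5]{BLO03}. In particular $Y$ determines $\cF$, compatibly with
  direct products. If $A\le S$ is fully centralised, then the component of the
  inclusion in $\map(BA,Y)$ is the classifying space of $C_\cF(A)$
  \cite[Thm.~6.3]{BLO03}.
 \item[(T4)] If $(W,L)=(\fS_n,\ZZ_\ell^n)$, then
  $X(q)\simeq(B\GL_n(q))^\wedge_\ell$ is the classifying space of the fusion
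  system $\cF_\ell(\GL_n(q))$ (Quillen, Friedlander; see \cite[Thm.~3.1]{BMO}).
\end{enumerate}

The following reduction is due to Broto--M\o ller. The Weyl group was identified
by Grodal--Lahtinen \cite{GL20}; we include an argument for that point.

\begin{thm}   \label{thm:untwist}
 Let $X,\tau,q,e$ be as in the introduction. Then $\twt X(q)\simeq X'(q^e)$ for a
 simply connected $\ell$-compact group $X'$ with Weyl group $(W_e,L_e)$.
\end{thm}

\begin{proof}
Let $\Gamma\le\Out(X)$ be the $\ell'$-group generated by $\tau\psi^\zeta$. By
\cite[Thms.~B and~E, proof of Thm.~A]{BM07}, $X'=X^{h\Gamma}$ is a simply
connected $\ell$-compact group with
$\twt X(q)\simeq X'(\zeta^{-1}q)\simeq X'(q^e)$. Further, $X'\to X$ is a
monomorphism, and it identifies the rational $\ell$-adic cohomology ring of $X'$
with the largest $\Gamma$-trivial quotient of that of $X$.

Let $(W',L')$ be the Weyl group of $X'$, and extend scalars in $V$ and $V'$ to
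$\overline\QQ_\ell$. These facts say that $L'$ is a direct summand of $L$ and that
$V'/W'$ maps bijectively onto the fixed locus of $\phi\zeta$ in $V/W$. The
preimage of this locus in $V$ is the union of the $V^g$ with $g\in W\phi\zeta$.
So $V'$ is one of these spaces of largest dimension. For $v\in V'$ in general
position we have $W'v=Wv\cap V'=N_W(V')v$, whence $W'=N_W(V')/C_W(V')$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Centralisers}
The next result is proved by the method of \cite[\S7]{BM07}; compare also
\cite[\S5]{KMS}.

\begin{prop}   \label{prop:local}
 Let $X$ be simply connected with pure Weyl group $(W,L)$, let
 $q\equiv1\pmod\ell$ be a prime power, and let $\cF=\cF(X(q))$, a fusion system
 on~$S$.
 \begin{enumerate}
  \item[\rm(a)] The $\cF$-classes of elementary abelian subgroups of $S$
   correspond bijectively to the $W$-orbits of subspaces of $\oL$. A subgroup $A$
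   can be identified with a corresponding subspace in such a way that
   $\Aut_\cF(A)=N_W(A)/C_W(A)$.
  \item[\rm(b)] Let $A$ be fully centralised, and decompose $(C_W(A),L)$ as in
   Proposition~\ref{prop:split}. Then
   $$C_\cF(A)\cong\cF_0\times\prod_{i=1}^m\cF_\ell(\GL_{n_i}(q)),$$
   where $\cF_0$ is a saturated fusion system whose underlying group is trivial
   if and only if $L_0=0$.
 \end{enumerate}
\end{prop}

\begin{proof}
We have $\map(B(A_1\times A_2),X)=\map(BA_2,\map(BA_1,X))$, and purity passes to
reflection subgroups. So by induction on the rank, (T2) holds for every
elementary abelian $A$, and each component $C=\map(BA,X)_f$ is a connected
$\ell$-compact group.

Now $\map(BA,X(q))$ is the homotopy fixed point space of $\psi^q$ on
$\map(BA,X)$. Since $q\equiv1\pmod\ell$, the map $\psi^q$ preserves each $C$. It
acts as $q$ on the maximal torus of $C$, so by (T1) it is the Adams operation of
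$C$. The space $C(q)$ is connected, as it fibres over $C$ with connected fibre
$\Omega C$. So the components of $\map(BA,X(q))$ are the spaces $C(q)$. With (T3)
we obtain a bijection
$$\Hom(A,S)/\cF\ \cong\ \Hom(A,\oL)/W.$$
It is natural in $A$, and therefore preserves kernels. Taking orbits and
stabilisers of $\Aut(A)$ on the classes of injective maps gives~(a).

By (T3), $C_\cF(A)$ has classifying space $C(q)$, where $C$ has Weyl group
$(C_W(A),L)$. By (T1) and (T4),
$C(q)\simeq X_0(q)\times\prod_i(B\GL_{n_i}(q))^\wedge_\ell$, where $X_0$ is simply
connected with Weyl group $(W_0,L_0)$. Put $\cF_0=\cF(X_0(q))$. The last claim
of~(b) is part~(a) for $X_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weights for homotopy fixed point fusion systems}   \label{sec:weights}
In this section we prove Theorems~\ref{thm:main} and~\ref{thm:formula}, starting
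with two lemmas on finite groups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Symplectic groups}
For a finite $\ell$-group $R$ put
$$A(R)=\Omega_1(Z(R)),\qquad B(R)=Z(\Omega_1(Z_2(R))).$$
As $\ell$ is odd, $\Omega_1(Z_2(R))$ has exponent at most $\ell$. So
$A(R)\le B(R)$ are characteristic elementary abelian subgroups. They are
non-trivial if $R$ is, and their formation commutes with direct products. The
first lemma is a form of P.~Hall's theorem on groups of symplectic type, as used
in \cite{AF90}.

\begin{lem}   \label{lem:GL}
 Let $q\equiv1\pmod\ell$. Then $\cF_\ell(\GL_n(q))$ has a centric radical subgroup
 $R$ with $|B(R)|=\ell$ if and only if $n=\ell^\ga$ for some $\ga\ge0$. In that
 case $R$ is unique up to conjugacy, the commutator map makes $U=R/Z(R)$ a
 symplectic $\FF_\ell$-space of dimension $2\ga$, and the outer automiser of $R$
 acts faithfully on $U$ as $\Sp(U)$.
\end{lem}

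\begin{proof}
Let $R$ be such a subgroup. It contains the group $Z$ of scalars of $\ell$-power
order. Put $E=\Omega_1(Z_2(R))$. Then $Z(E)=\Omega_1(Z)$ and $[R,E]\le Z(E)$. So
$E$ has exponent $\ell$ and order $\ell^{1+2\ga}$, is extra-special if $\ga>0$, and
$R$ acts on it by inner automorphisms. Thus $R=EC$ with $C=C_R(E)$. If $C$ were
not cyclic, it would have a normal elementary abelian subgroup of order $\ell^2$
\cite[III.7.5]{Hu}. This would be normal in $R$, hence lie in $Z_2(R)$, hence in
$E\cap C=Z(E)$, which is absurd. So $C$ is cyclic and $C=Z(R)$.

The group $E$ has a unique simple module $M$ over $\FF_q$ on which $Z(E)$ acts by
the given scalars, and $M$ is absolutely simple of dimension $\ell^\ga$. So
$\FF_q^n=M\otimes M'$, and the centraliser of $E$ is $\GL(M')\ge C$. The
automorphisms of $R$ that are trivial on $E$ form a normal subgroup of $\Aut(R)$.
It is an $\ell$-group, since it acts faithfully on $C$ and trivially on
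$\Omega_1(C)$. As $R$ is radical, an $\ell$-element of $N_{\GL(M')}(C)$ therefore
induces an inner automorphism of $R$. As $R$ is centric, this element lies in
$R$, and so in $C$. Hence the cyclic group $C$ is a Sylow $\ell$-subgroup of
$\GL(M')$. Since $\ell\mid(q-1)$, this forces $\dim M'=1$. So $n=\ell^\ga$ and
$R=ZE$, and the uniqueness of $M$ shows that $R$ is unique up to conjugacy.

Conversely, $R=ZE\le\GL(M)$ has $B(R)=Z(E)$, and it is centric since only scalars
centralise it. By the uniqueness of $M$, its normaliser induces exactly the
automorphisms that are trivial on $Z$. Modulo inner automorphisms these form
$\Sp(U)$ \cite{Wi72}. In particular $R$ is radical.
\end{proof}

\begin{lem}   \label{lem:Sp}
 Let $U=\bigoplus_iU_i$ be a direct sum of symplectic $\FF_\ell$-spaces. Let $G$
 be a finite group acting linearly on $U$, with a normal subgroup $K$ that acts
 faithfully as $\prod_i\Sp(U_i)$.
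 \begin{enumerate}
  \item[\rm(a)] Let $P\le G$ be an $\ell$-subgroup with $P\cap K=1$ and
   $O_\ell(N_G(P)/P)=1$. Then there are decompositions $U_i=U_i^+\oplus U_i^-$
   into totally isotropic subspaces such that $P$ stabilises $\bigoplus_iU_i^+$
   and $\bigoplus_iU_i^-$.
  \item[\rm(b)] We have $\sum_Pz(N_G(P)/P)=\ba(G/K)$, where $P$ runs over the
   $\ell$-subgroups of $G$ with $P\cap K=1$, up to conjugacy.
 \end{enumerate}
\end{lem}

\begin{proof}
We may assume that all $U_i$ are non-zero. They are pairwise non-isomorphic simple
$K$-modules, each with a unique invariant form up to scalars. So $G$ permutes them
by similitudes. Choose a symplectic basis $(u_{ij},v_{ij})_j$ of each $U_i$. Let
$H$ consist of those $h\in G$ for which, whenever $hU_i=U_k$, there is
$\la_i\in\FF_\ell^\times$ with
$$hu_{ij}=u_{kj}\quad\text{and}\quad hv_{ij}=\la_iv_{kj}\qquad\text{for all }j.$$
As $K$ is simply transitive on the choices of bases, $G=K\rtimes H$, and another
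choice replaces $H$ by a conjugate.

Let $P$ be an $\ell$-subgroup with $P\cap K=1$, and let $P_i$ be the group induced
on $U_i$ by its stabiliser in $P$. Being an $\ell$-group of similitudes, $P_i$
lies in $\Sp(U_i)$. The group
\begin{equation}   \label{eq:CK}
 N_K(P)=C_K(P)\cong\prod_iC_{\Sp(U_i)}(P_i),
\end{equation}
with one index $i$ from each $P$-orbit, embeds as a normal subgroup in
$N_G(P)/P$. Assume that $O_\ell(N_G(P)/P)=1$. Since $Z(P_i)$ is central in the
$i$th factor, all $P_i$ are then trivial. So we may take the basis of one $U_i$
in each orbit and transport it by $P$ to the others, rescaling the vectors
$v_{kj}$ to make the new bases symplectic. For these bases $P\le H$. This
proves~(a).

A group with a character of defect zero has no non-trivial normal
$\ell$-subgroup, and subgroups of $H$ that are conjugate in $G$ are conjugate in
$H$. So the sum in~(b) may be taken over the classes of $\ell$-subgroups $P$ of
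$H$. For these all $P_i$ are trivial, and
$$N_G(P)/P=C_K(P)\rtimes N_H(P)/P,$$
where $C_K(P)$ is a product of symplectic groups by~\eqref{eq:CK}. Its only
character of defect zero is the Steinberg character. This is afforded by the
reduced homology of the poset of non-trivial $\ell$-subgroups of $C_K(P)$
\cite[\S3]{Qu78}, so it extends to $N_G(P)/P$. Characters of defect zero lie over
characters of defect zero, so Gallagher's theorem gives
$z(N_G(P)/P)=z(N_H(P)/P)$. Summing over $P$ gives $\ba(H)=\ba(G/K)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Cuspidal subgroups}   \label{subsec:cusp}
Let $\cF$, $S$ and $(W,L)$ be as in Proposition~\ref{prop:local}. We use three
standard facts on saturated fusion systems.

\begin{enumerate}
 \item[(F1)] The centric radical subgroups of a direct product are the products
  of centric radical subgroups of the factors \cite[Lemma~3.1]{AOV12}.
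 \item[(F2)] If $A$ is abelian and fully centralised, then $R\le C_S(A)$ is
  $C_\cF(A)$-centric if and only if it contains $A$ and is $\cF$-centric
  \cite[Prop.~2.5(a)]{BLO03}.
 \item[(F3)] Let $R$ be centric and $G=\Out_\cF(R)$. For $R\unlhd Q\le S$ put
  $P=\Out_Q(R)\cong Q/R$. Then the stabiliser of $R$ in $\Out_\cF(Q)$ is
  isomorphic to $N_G(P)/P$. In this way the $\cF$-classes of pairs $R'\unlhd Q$
  with $R'$ conjugate to $R$ correspond bijectively to the classes of
  $\ell$-subgroups of $G$.
\end{enumerate}
For (F3), take $R$ fully normalised and compute in a model for $N_\cF(R)$
\cite[Thm.~III.5.10]{AKO11}, which is a finite group whose quotient by $R$ is $G$.

\begin{defn}
 For $R\le S$ let $G_R=\Out_\cF(R)$, and let $K_R$ be the kernel of its action on
 $A(R)$. We call $R$ \emph{cuspidal} if it is centric, $B(R)=A(R)$ and
 $O_\ell(K_R)=1$.
\end{defn}

\begin{prop}   \label{prop:cusp}
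 The map $R\mapsto A(R)$ induces a bijection from the $\cF$-classes of cuspidal
 subgroups of $S$ to the $W$-orbits of cuspidal subspaces of $\oL$. If $R$ is
 cuspidal and $A=A(R)$, then:
 \begin{enumerate}
  \item[\rm(a)] $R=R_1\times\cdots\times R_m$ with each $R_i$ as in
   Lemma~\ref{lem:GL}, and $K_R$ acts faithfully on $R/Z(R)=\bigoplus_iU_i$ as
   $\prod_i\Sp(U_i)$, where $U_i=R_i/Z(R_i)$;
  \item[\rm(b)] $G_R/K_R\cong N_W(A)/C_W(A)$.
 \end{enumerate}
\end{prop}

\begin{proof}
Fix a fully centralised elementary abelian subgroup $A$. Any $\cF$-isomorphism
$A(R)\to A$ extends to $C_S(A(R))\ge R$. So it suffices to classify the cuspidal
$R$ with $A(R)=A$. If $A(R)=A$ then $K_R=\Out_{C_\cF(A)}(R)$. So by (F2) we are
looking for the centric radical subgroups $R$ of $C_\cF(A)$ with $|B(R)|=|A|$.

By Proposition~\ref{prop:local}(b) and (F1), the centric radical subgroups of
$C_\cF(A)$ are the products $R=R_0\times R_1\times\cdots\times R_m$ of centric
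radical subgroups of the factors. Here $R_i\ne1$ for $i\ge1$, and $R_0=1$ if and
only if $L_0=0$. Thus
$$|B(R)|=\prod_{i=0}^m|B(R_i)|\ge\ell^m\ge|A|,$$
with equality throughout if and only if $L_0=0$, $\dim A=m$ and $|B(R_i)|=\ell$
for all $i\ge1$. By Lemmas~\ref{lem:GL} and~\ref{lem:cusp}(a), such an $R$ exists
if and only if $A$ is cuspidal. It is then unique up to $C_\cF(A)$-conjugacy and
satisfies~(a).

Any $\alpha\in\Aut_\cF(A)$ extends to $C_S(A)$, and the extension carries $R$ to a
cuspidal subgroup $R'$ with $A(R')=A$. Since $R'$ is $C_\cF(A)$-conjugate to $R$,
we see that $\alpha$ is induced by an element of $G_R$. Now (b) follows from
Proposition~\ref{prop:local}(a).
\end{proof}

Call a pair $R\unlhd Q$ of subgroups of $S$ \emph{admissible} if $R$ is cuspidal
and $P=\Out_Q(R)$ satisfies $P\cap K_R=1$ and $O_\ell(N_{G_R}(P)/P)=1$. Note that
$P\cap K_R=1$ means $C_Q(A(R))=R$.

\begin{prop}   \label{prop:pairs}
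 The map $(R,Q)\mapsto Q$ is a bijection from the admissible pairs to the centric
 radical subgroups of $\cF$, and $\Out_\cF(Q)\cong N_{G_R}(P)/P$.
\end{prop}

\begin{proof}
Let $(R,Q)$ be admissible and put $A=A(R)$. If $D$ is an abelian normal subgroup
of $Q$, then $[A,D,D]\le[D,D]=1$. So $D$ centralises $A$ by
Lemma~\ref{lem:cusp}(c), that is, $D\le R$. On the other hand, the preimages in
$R$ of the two subspaces in Lemma~\ref{lem:Sp}(a) are abelian normal subgroups of
$Q$ which generate $R$. So $R$ is the subgroup generated by all abelian normal
subgroups of $Q$. In particular the map is injective and $R$ is characteristic in
$Q$. By (F3) we get $\Out_\cF(Q)\cong N_{G_R}(P)/P$, so $Q$ is radical. It is
centric since it contains $R$.

Conversely let $Q$ be centric and radical. Let $A$ be maximal among the
characteristic elementary abelian subgroups of $Q$, and put $R=C_Q(A)$. Then $R$
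is characteristic in $Q$, so $A=A(R)=B(R)$ by maximality. Passing to an
$\cF$-conjugate of the pair, we may assume that $R$ is fully normalised. The group
$C=C_S(R)$ is normalised by $Q$, and $C\cap Q\le C_Q(A)=R$. So $N_C(Q)$ acts
trivially on both $R$ and $Q/R$. The automorphisms of $Q$ with this property form
a normal $\ell$-subgroup of $\Aut(Q)$. Since $Q$ is centric and radical, it follows
that $N_C(Q)\le Q$. Thus $Q$ is self-normalising in the $\ell$-group $QC$. Hence
$C=C\cap Q\le R$, and $R$ is centric.

By construction $P\cap K_R=1$, and by (F3) the group
$N_{G_R}(P)/P\cong\Out_\cF(Q)$ has no non-trivial normal $\ell$-subgroup. The
centraliser of $P$ in $O_\ell(K_R)$ embeds in it as a normal $\ell$-subgroup, so is
trivial. As $P$ is an $\ell$-group, $O_\ell(K_R)=1$. Hence $(R,Q)$ is admissible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:formula}}
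As $X$ is simply connected, $L_W=0$ by (T1). So $(W_e,L_e)$ is pure by
Proposition~\ref{prop:pure} and Lemma~\ref{lem:descent}. By
Theorem~\ref{thm:untwist}, the results of Section~\ref{subsec:cusp} apply to
$\cF=\cF(\twt X(q))$, with $W_e$ in place of $W$. Let $R$ run over the classes of
cuspidal subgroups, and $P$ over the classes of $\ell$-subgroups of $G_R$ with
$P\cap K_R=1$. Then
$$\bw(\cF)=\sum_R\sum_Pz(N_{G_R}(P)/P)=\sum_R\ba(G_R/K_R)
          =\sum_x\ba(C_{W_e}(x)).$$
The first equality holds by Proposition~\ref{prop:pairs} and (F3), as pairs that
are not admissible contribute zero. The second is Lemma~\ref{lem:Sp}(b). The third
follows from Proposition~\ref{prop:cusp} and Lemma~\ref{lem:cusp}(b), since
factoring out a normal $\ell$-subgroup does not change $\ba$. This proves
Theorem~\ref{thm:formula}. By Proposition~\ref{prop:awc} below, the last sum
equals $\sum_xl(C_{W_e}(x))=|\Irr(W_e)|$. This proves
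Theorem~\ref{thm:main}.\qed

\begin{exmp}
 Take $W$ of type $E_7$, $\ell=5$, $\tau=1$ and $q\equiv1\pmod5$. There are two
 classes of $5$-elements, with centralisers $W$ and $C_5\times C_2\times\fS_3$.
 They contribute $54$ and $6$ weights, and $|\Irr(W)|=60$.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: Weights for centralisers in reflection groups}
It remains to check that $\ba=l$ for the groups in Theorem~\ref{thm:formula}.
Recall that an $\ell$-subgroup $P\le G$ with $z(N_G(P)/P)\ne0$ contains every
$\ell$-subgroup normalised by $N_G(P)$. It follows that $\ba$, like $l$, is
multiplicative on direct products and unchanged on factoring out a normal
$\ell$-subgroup. The first lemma is due to Alperin--Fong \cite{AF90}. We give a
condensed form of their argument.

\begin{lem}   \label{lem:Sn}
 We have $\ba(\fS_n)=l(\fS_n)$ for all $n$.
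\end{lem}

\begin{proof}
Let $t_k$ be the contribution of the transitive $\ell$-subgroups to
$\ba(\fS_{\ell^k})$, so $t_0=1$. Let $k\ge1$ and let $P$ be a transitive subgroup
that contributes. Then $A=\Omega_1(Z(P))$ is semiregular, say with $m=\ell^j$
orbits, where $j<k$. Its normaliser $A^m\rtimes(\GL(A)\times\fS_m)$ contains
$N(P)$. So $A^m\le P$, and $P=A\wr P_1$ for a transitive $\ell$-subgroup
$P_1\le\fS_m$. Conversely, any such wreath product $P$ has centre $A$. So its
class determines $j$ and the class of $P_1$, and
$N(P)/P\cong\GL(A)\times N_{\fS_m}(P_1)/P_1$. As $z(\GL(A))=\ell-1$, we get
$t_k=(\ell-1)(t_0+\cdots+t_{k-1})$, that is, $t_k=\ell^k-\ell^{k-1}$.

A subgroup $P$ contributing to $\ba(\fS_n)$ is the direct product of its
transitive constituents, since $N(P)$ normalises that product. For such a product,
in which the constituent $P_j$ occurs $m_j$ times, we have
$N(P)/P\cong\prod_j(N(P_j)/P_j)\wr\fS_{m_j}$. The characters of defect zero of a
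group $N\wr\fS_m$ correspond to the families of $\ell$-cores of total size $m$
indexed by the characters of defect zero of $N$. Let $c(y)$ and $p(y)$ be the
generating functions of $\ell$-cores and of partitions. Taking cores and quotients
gives $p(y)=c(y)p(y^\ell)^\ell$, so $p(y)=\prod_{k\ge0}c(y^{\ell^k})^{\ell^k}$.
Hence
$$\sum_n\ba(\fS_n)y^n=\prod_{k\ge0}c(y^{\ell^k})^{t_k}=\frac{p(y)}{p(y^\ell)}
  =\prod_{\ell\nmid i}\frac1{1-y^i}=\sum_nl(\fS_n)y^n,$$
as required.
\end{proof}

\begin{lem}   \label{lem:Clifford}
 The equation $\ba(G)=l(G)$ holds in each of the following cases:
 \begin{enumerate}
  \item[\rm(a)] $\ell^2$ does not divide $|G|$;
  \item[\rm(b)] $G=Y\wr C$, where $C$ is a cyclic $\ell'$-group acting regularly
   and $\ba(Y)=l(Y)$;
  \item[\rm(c)] $G=D\rtimes Y$, where $D$ is an abelian $\ell'$-group and
   $\ba(Y_\la)=l(Y_\la)$ for the stabiliser $Y_\la$ of every $\la\in\Irr(D)$.
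 \end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that a Sylow $\ell$-subgroup $P$ has order $\ell$. A block with
defect group $P$ has as many simple modules as its Brauer correspondent
\cite{Da66}. So $l(G)=z(G)+l(N_G(P))=z(G)+z(N_G(P)/P)=\ba(G)$.

(b) The classes of weights of the base group, and its irreducible Brauer
characters, each form a $C$-set isomorphic to the set of maps
$C\to\{1,\ldots,l(Y)\}$. By Clifford theory for a cyclic $\ell'$-quotient, an orbit
with stabiliser of order $t$ lies under exactly $t$ classes of weights,
respectively $t$ irreducible Brauer characters, of $G$.

(c) The classes of $\ell$-subgroups of $G$ are those of $Y$. For an
$\ell$-subgroup $P\le Y$ we have $N_G(P)/P=C_D(P)\rtimes N_Y(P)/P$, and restriction
identifies $\Irr(D)^P$ with $\Irr(C_D(P))$. By the method of little groups,
$\ba(G)$ is the sum of $z(N_{Y_\la}(P)/P)$ over the $Y$-orbits of pairs $(P,\la)$
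with $P\le Y_\la$. So $\ba(G)=\sum_{\la\in\Irr(D)/Y}\ba(Y_\la)$. The same method
gives $l(G)=\sum_{\la\in\Irr(D)/Y}l(Y_\la)$.
\end{proof}

\begin{prop}   \label{prop:awc}
 If $(W,L)$ is pure and $x\in W$ is an $\ell$-element, then
 $\ba(C_W(x))=l(C_W(x))$.
\end{prop}

\begin{proof}
We may treat each irreducible factor separately. By Lemmas~\ref{lem:class}(b)
and~\ref{lem:Clifford}(a) we may assume that $W=G(d,r,n)=D_n\rtimes\fS_n$ with
$r\mid d\mid(\ell-1)$, and that $x\in\fS_n$. Here $D_n$ consists of the $n$-tuples
of $d$th roots of unity whose product has order dividing $d/r$. Let
$I=\coprod_kI_k$ be the set of cycles of $x$, where $I_k$ consists of those of
length $\ell^k$. The cycles generate a normal $\ell$-subgroup of $C_W(x)$. Since
$\ell\equiv1\pmod d$, the quotient by it is $D_{|I|}\rtimes Y$ with
$Y=\prod_k\Sym(I_k)$.

A character $\la$ of $D_{|I|}$ is given by a map $f:I\to\ZZ/d\ZZ$, up to adding a
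constant that is a multiple of $d/r$. So $Y_\la$ consists of those $\sigma\in Y$
for which $f\circ\sigma-f$ is such a constant. The constants that occur form a
cyclic $\ell'$-group $C\le\ZZ/d\ZZ$, and the size of $I_k\cap f^{-1}(j)$ depends
only on $k$ and $j+C$. Therefore $Y_\la\cong Y_0\wr C$, where $Y_0$ is the product
of the groups $\Sym(I_k\cap f^{-1}(j))$ over all $k$ and over coset
representatives $j$ for $C$. Now apply Lemma~\ref{lem:Sn} and
Lemma~\ref{lem:Clifford}(b),(c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
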